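\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wdot}{{\dot W^{-1,1}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\begin{document}

\title{Vortex liquids and the stress-energy tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kurzke and Spirn that the Ginzburg-Landau heat flow in a bounded domain, with vortex sheet data, converges to a weak solution of the mean field equation. The proof passes to the limit in the stress-energy tensor and does not follow individual vortices. It allows any number $n\to\infty$ of vortices with $n=o(|\log\e|)$, in place of a power of $\log\log|\log\e|$. We also give a short, separate proof of their quantitative vortex motion law.
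\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study complex-valued solutions of
\begin{equation}\label{gl}
\frac1L\,\p_tu=F(u):=\Delta u+\frac1{\e^2}u(1-|u|^2),\qquad L=|\log\e|,
\end{equation}
in a smooth, bounded, simply connected domain $\Omega\subset\R^2$ with $0\in\Omega$. On $\p\Omega$ we impose one of the conditions
\begin{align}
u&=e^{in\theta+i\varphi_\star},\label{dir}\\
\p_\nu u&=0,\label{neu}
\end{align}
where $\theta$ is the polar angle and $\varphi_\star\in C^2(\p\Omega)$. We call these the Dirichlet and Neumann cases. Writing $(\cdot,\cdot)$ for the real scalar product on $\C$, we set
\begin{align*}
\text{energy density}\quad&e(u)=\tfrac12|\nabla u|^2+\tfrac1{4\e^2}(1-|u|^2)^2,\\
\text{supercurrent}\quad&j(u)=(iu,\nabla u),\qquad q(u)=j(u)/|u|,\\
\text{Jacobian}\quad&J(u)=\det\nabla u=\tfrac12\curl j(u),\\
\text{stress-energy tensor}\quad&T(u)=\nabla u\otimes\nabla u-e(u)\,\id,
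\end{align*}
with $q=0$ where $u=0$. We put $E(u;U)=\int_Ue(u)$ and $E(u)=E(u;\Omega)$.

Initial data will always lie in $H^1$ and satisfy $|u(0)|\le1$. By standard parabolic theory the solution is then global, satisfies $|u|\le1$, and belongs to $C_tH^1_x\cap L^2_tH^2_x\cap H^1_tL^2_x$ on bounded time intervals.

\subsection{Vortex dynamics and vortex liquids}
Bethuel-Brezis-H\'elein \cite{BBH} showed that $n$ vortices of degree one at $a=(a_1,\dots,a_n)$ cost the energy $n(\pi L+\gamma)+W(a)$. The constant $\gamma$ and the renormalized energy $W$ are recalled in Section~\ref{sec:ren}. For bounded $n$, Lin \cite{Lin} and Jerrard-Soner \cite{JSo} proved that the vortices of \eqref{gl} obey
\begin{equation}\label{ode}
\dot a_k=-\frac1\pi\nabla_{a_k}W(a).
\end{equation}
For large $n$, E \cite{E} and Chapman-Rubinstein-Schatzman \cite{CRS} formally derived a transport equation for the vortex density. Lin-Zhang \cite{LZ} obtained it from \eqref{ode} in the plane.

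Kurzke-Spirn \cite{KS} were the first to derive this equation from \eqref{gl}. They made the motion law quantitative, building on Jerrard-Spirn \cite{JS1,JS2}, and then let $n\to\infty$ in \eqref{ode}. Later Serfaty \cite{Ser} treated all $1\ll n\lesssim L$ by a modulated energy method; see also Duerinckx-Serfaty \cite{DS}. That method is set in the whole plane and needs a regular limiting solution, so it does not give the theorem of \cite{KS}, which concerns measure data in a bounded domain.

\subsection{Results}
Constants, including those implicit in $\lesssim$, may depend on $\Omega$, on $\varphi_\star$, and on the constants and the measure $\omega_0$ in the hypotheses. Throughout, $\e$ is small. We write
\begin{gather*}
D(a)=E(u)-n(\pi L+\gamma)-W(a),\qquad \Omega_r(a)=\Omega\setminus\textstyle\bigcup_kB_r(a_k),\\
\rho_a=\tfrac14\min\big\{\min_{k\ne l}|a_k-a_l|,\ \min_k\dist(a_k,\p\Omega)\big\},\\
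Q_r(a)=\int_{\Omega_r(a)}e(|u|)+\tfrac12|q(u)-j_\star(a)|^2,
\end{gather*}
where $j_\star(a)$ is the current of the canonical harmonic map. The norm $\|\cdot\|_\Wdot$ is dual to $\|\nabla\phi\|_\infty$ on Lipschitz functions vanishing on the boundary.

The first result is the motion law \cite[Theorem 1.1]{KS}.

\begin{theorem}\label{thm:law}
Let $u$ solve \eqref{gl} with \eqref{dir} or \eqref{neu}, and let $a(t)$ solve \eqref{ode}. Assume that $n\le L^{1/200}$, that $L^{-1/100}\le\rho_\star<\rho_{a(0)}$, and that
\[
D(a(0))\lesssim L^{-2/5},\qquad \Big\|J(u(0))-\pi\sum_k\delta_{a_k(0)}\Big\|_\Wdot\lesssim L^{-1/3}.
\]
Let $\tau_0=\inf\{t:\rho_{a(t)}\le\rho_\star\}$. There is $c>0$ such that, for $0\le t\le\tau_{max}:=\min\{\tau_0,\,c\rho_\star^2n^{-3/2}\log L\}$,
\begin{gather}
\Big\|\frac{e(u)}L-\pi\sum_k\delta_{a_k}\Big\|_\Wdot+\Big\|J(u)-\pi\sum_k\delta_{a_k}\Big\|_\Wdot\lesssim L^{-3/10},\label{law1}\\
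Q_{\rho_\star}(a)\lesssim L^{-1/4},\qquad\|q(u)-j_\star(a)\|_{L^{4/3}(\Omega)}\lesssim L^{-1/8}.\label{law2}
\end{gather}
\end{theorem}

In \cite{KS} the three rates are $L^{-1/4}$, $L^{-1/5}$ and $L^{-1/10}$, and the time bound has $\sqrt{\log L}$ in place of $\log L$.

The hydrodynamic limit concerns the Dirichlet case. In the time $\bar t=nt$, the limiting equation is
\begin{equation}\label{mf}
\p_{\bar t}\omega+\dv(\omega v)=0,\qquad v=2\nabla h,\qquad
\begin{cases}\Delta h=2\pi\omega&\text{in }\Omega,\\ \p_\nu h=\p_\tau\theta&\text{on }\p\Omega.\end{cases}
\end{equation}
In the notation of \cite{KS}, $v=4\pi\nabla\Delta_\N^{-1}\omega$. Vortices can accumulate at the boundary, so $\omega$ is a probability measure on $\Ob$, and the Neumann problem is understood weakly. That is, $h=\N(2\pi\omega-\p_\tau\theta\,ds)$, where for a measure $\sigma$ on $\Ob$ of total mass zero, $w=\N\sigma\in W^{1,4/3}(\Omega)$ is defined by
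\[
\int_\Omega w=0,\qquad-\int_\Omega\nabla w\cdot\nabla\phi=\int_{\Ob}\phi\,d\sigma\quad\text{for all }\phi\in C^1(\Ob).
\]
Put $S(p)=p\otimes p-\frac12|p|^2\id$. For smooth solutions, $\dv S(v)=v\dv v=4\pi\omega v$. This leads to the weak formulation of \cite{LZ,KS}, which is modeled on that of Delort \cite{Del}.

\begin{definition}\label{def:weak}
A weakly continuous family $\omega(t)$, $t\ge0$, of probability measures on $\Ob$ is an \emph{interior weak solution} of \eqref{mf} if $\sup_t\|v(t)\|_{L^2(\Omega)}<\infty$ and, for all $\phi\in C_c^\infty([0,\infty)\times\Omega)$,
\begin{equation}\label{weak}
\int\phi(0)\,d\omega(0)+\int_0^\infty\!\!\int\p_t\phi\,d\omega\,dt=\frac1{4\pi}\int_0^\infty\!\!\int_\Omega\nabla^2\phi:S(v).
\end{equation}
\end{definition}

Here $\nabla^2\phi:S(v)=\frac12(\p_1^2\phi-\p_2^2\phi)(v_1^2-v_2^2)+2\p_1\p_2\phi\,v_1v_2$.\footnote{In \cite[Definition 1.2]{KS} the quadratic terms are printed with twice these coefficients. The identity $\dv S(v)=4\pi\omega v$ shows that \eqref{weak} is the normalization belonging to \eqref{mf}. Numbers of statements in \cite{KS} refer to the arXiv version.} For a sequence $u_n$ of solutions of \eqref{gl}, \eqref{dir} with $\e=\e_n$, we set
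\[
\omega_n(\bar t)=\frac{e(u_n(\bar t/n))}{\pi nL}.
\]
The main theorem of Kurzke-Spirn \cite[Theorem 1.3]{KS} is the following.

\begin{theorem}\label{thm:main}
Let $\omega_0\in\dot H^{-1}(\Omega)$ be a probability measure with compact support in $\Omega$, and define $\e_n$ by $n=(\log\log|\log\e_n|)^{1/4}$. For large $n$ there are initial data $u_n(0)$ that satisfy \eqref{dir} and the hypotheses of Theorem~\ref{thm:law}, with $\tau_{max}\ge(\log L)^{1/7}$, and such that $\omega_n(0)\rightharpoonup\omega_0$.

The solutions $u_n$ are global. Along a subsequence, $\omega_n\rightharpoonup\omega$ as measures on $\Ob\times[0,\infty)$, where $\omega$ is an interior weak solution of \eqref{mf} with $\omega(0)=\omega_0$. In particular, $v(\bar t)\in L^2(\Omega)$ for every $\bar t$.
\end{theorem}

We deduce it from a more general statement, which assumes only an energy bound.

\begin{theorem}\label{thm:gen}
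Let $n\to\infty$ with $n/|\log\e_n|\to0$, and let $u_n$ solve \eqref{gl}, \eqref{dir} with
\begin{equation}\label{bound}
E(u_n(0))\le\pi nL+Mn^2
\end{equation}
for a fixed $M$. Then a subsequence of $\omega_n(\bar t)$ converges weakly on $\Ob$, locally uniformly in $\bar t\ge0$, to an interior weak solution of \eqref{mf}.
\end{theorem}

\subsection{Discussion}
Theorem~\ref{thm:gen} reaches the range $1\ll n\ll L$ of \cite{Ser} with no regularity assumption on the limit. The upper restriction is natural, since \cite{Ser} finds a different limiting equation when $n$ is comparable to $L$. As in \cite{KS}, we claim neither uniqueness nor a boundary condition in the sense of traces.

Kurzke-Spirn also state a variant for a prescribed class of data \cite[Theorem 1.4]{KS}. By \eqref{W} below, those data satisfy \eqref{bound} whenever $\log(1/\rho_{a(0)})\lesssim n$. We do not treat that variant for configurations with smaller $\rho_{a(0)}$.

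The closest precedent for our proof of Theorem~\ref{thm:gen} is the work of Sandier-Serfaty on stationary solutions, \cite{SS03} and \cite[Chapter 13]{SS}. They pass to the limit in $\dv T=0$ by proving strong convergence outside a small exceptional set, in the spirit of the concentration-cancellation of DiPerna-Majda \cite{DM}. The splitting of the Jacobian, the truncation estimate and the flattening of test functions in Section~\ref{sec:hydro} are adapted from these works. It is remarked in \cite{Ser} that this approach appears not to extend to the dynamics. Our observation is that it only needs $n^{-2}\dv T$ to be bounded in $L^1$, and that the dissipation supplies this bound at most times.

\subsection{Method}
We use the pointwise identities
\begin{gather}
\dv j=(iu,F),\qquad\dv T=(F,\nabla u),\label{div}\\
e(u)=e(|u|)+\tfrac12|q|^2,\qquad T=S(q)+O(e(|u|)),\label{polar}
\end{gather}
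and the bound $\|q-j\|_{L^1}\lesssim\e E(u)$, which follows from Cauchy-Schwarz. For solutions of \eqref{gl} with either boundary condition, and Lipschitz $\phi$, we have
\begin{equation}\label{energy}
\frac d{dt}\int_\Omega\phi\,\frac{e(u)}L=\int_\Omega\p_t\phi\,\frac{e(u)}L-\int_\Omega\nabla\phi\cdot\dv T-\int_\Omega\phi|F|^2.
\end{equation}

In the Dirichlet case the degree keeps the energy above $\pi nL-Cn^2$, so under \eqref{bound} the total dissipation is $O(n^2)$. By \eqref{div}, this makes $j/n$ almost divergence free and bounds $n^{-2}\dv T$ in $L^1$. We show that $T/n^2$ converges strongly outside a product set $A_n\times A_n$ with $|A_n|\to0$. A small change of the test field makes its gradient vanish on that set, and we can then pass to the limit in \eqref{energy}. The ODE \eqref{ode} plays no role in this argument.

For Theorem~\ref{thm:law} we follow, as in \cite{JS2,KS}, the excess energy and localized first moments. We bound the growth of the excess by completing a square, an idea from the gradient flow and modulated energy methods \cite{SS04,Ser}. Equipartition of the energy is read off from \eqref{div}. The supercurrent term is treated by a Hodge decomposition, as in \cite{JS2,KS}, but at a fixed time. This removes the kinetic energy theorem and the time averaging of \cite{KS}, and the equipartition theorem used there.

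Beyond classical facts, we quote only two static results, Propositions~\ref{prop:core} and~\ref{prop:balls}. Sections~\ref{sec:ren} and~\ref{sec:loc} collect the static material. Section~\ref{sec:law} proves Theorem~\ref{thm:law}. Section~\ref{sec:hydro} proves Theorems~\ref{thm:main} and~\ref{thm:gen}, and can be read without Section~\ref{sec:law}.

\section{The renormalized energy}\label{sec:ren}

We first recall some classical formulas; see \cite{BBH}. Let $\Psi$ be a conformal map from $\Omega$ onto the unit disc, and put
\[
\Gamma(x,y)=\log|\Psi(x)-\Psi(y)|\pm\log|1-\Psi(x)\overline{\Psi(y)}|.
\]
The upper sign belongs to the Dirichlet case, where $\p_\nu\Gamma(\cdot,y)=|\Psi'|$ on $\p\Omega$. The lower sign belongs to the Neumann case, where $\Gamma(\cdot,y)=0$ on $\p\Omega$. In both cases $\Delta\Gamma(\cdot,y)=2\pi\delta_y$. Since $|1-z\bar w|\ge|z-w|$ in the disc,
\begin{equation}\label{kernel}
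|\nabla_x\Gamma|\lesssim|x-y|^{-1},\qquad|\nabla_x\nabla_y\Gamma|\lesssim|x-y|^{-2}.
\end{equation}

In the Neumann case let $G_0=0$. In the Dirichlet case let $G_0$ be harmonic, with $\p_\nu G_0=n\p_\tau\theta+\p_\tau\varphi_\star-n|\Psi'|$ and $\int_{\p\Omega}G_0|\Psi'|=0$. Then $\|G_0\|_{C^1}\lesssim n$. Set
\[
G=G_0+\sum_k\Gamma(\cdot,a_k),\qquad j_\star=\nabla^\perp G,\qquad H_k=G-\log|\cdot-a_k|,
\]
with $\nabla^\perp=(-\p_2,\p_1)$. The canonical harmonic map $u_\star$ is the $S^1$-valued map with current $j_\star$; in the Dirichlet case it satisfies \eqref{dir}. In $B_{4\rho_a}(a_k)$ the function $H_k$ is harmonic, and $u_\star=\frac{x-a_k}{|x-a_k|}e^{i\psi_k}$ with $\nabla\psi_k=\nabla^\perp H_k$.

The renormalized energy is $W(a)=\lim_{r\to0}\big(\frac12\int_{\Omega_r(a)}|\nabla G|^2-\pi n\log\frac1r\big)$. Green's formula gives
\begin{equation}\label{W}
\begin{split}
W(a)={}&-\pi\sum_{k\ne l}\Gamma(a_k,a_l)-\pi\sum_k\Big(\log|\Psi'(a_k)|\pm\log\big(1-|\Psi(a_k)|^2\big)\Big)\\
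&-2\pi\sum_kG_0(a_k)+\frac12\int_\Omega|\nabla G_0|^2.
\end{split}
\end{equation}
From this, \eqref{kernel} and the maximum principle, we get for $r\le\rho_a$
\begin{equation}\label{grad}
\begin{gathered}
\nabla_{a_k}W=-2\pi\nabla H_k(a_k),\\
|\nabla G|\lesssim n/r\ \text{ in }\Omega_{r/2}(a),\qquad|\nabla H_k|\lesssim n/\rho_a\ \text{ in }B_{3\rho_a}(a_k).
\end{gathered}
\end{equation}
Let $G_r$ equal $G$ in $\Omega_r(a)$ and $\log r+H_k$ in $B_r(a_k)$. This function is Lipschitz, with $|\nabla G_r|\lesssim n/r$. The radial derivative of $H_k$ has mean zero on circles about $a_k$, so
\begin{equation}\label{Gr}
\int_\Omega\nabla G\cdot\nabla G_r=\int_\Omega|\nabla G_r|^2=2W(a)+2\pi n\log\frac1r.
\end{equation}

Call a Lipschitz function on $\Ob$ \emph{admissible} if it vanishes on $\p\Omega$ in the Neumann case; in the Dirichlet case there is no restriction. Let $\|\sigma\|_*$ be the supremum of $\langle\sigma,\phi\rangle$ over admissible $\phi$ with $\|\phi\|_{W^{1,\infty}}\le1$. For admissible $\phi$, integration by parts gives
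\begin{equation}\label{parts}
\int_\Omega(j(u)-j_\star)\cdot\nabla^\perp\phi=-2\Big\langle J(u)-\pi\sum_k\delta_{a_k},\phi\Big\rangle.
\end{equation}
The right side is bounded by $C\|J(u)-\pi\sum\delta_{a_k}\|_*\|\nabla\phi\|_\infty$, because in the Dirichlet case it is unchanged when a constant is added to $\phi$.

The next lemma is a form of the energy expansions in \cite{BBH,JS2}.

\begin{lemma}\label{lem:split}
Let $u\in H^1(\Omega)$ satisfy $|u|\le1$, and \eqref{dir} in the Dirichlet case. For $r\le\rho_a$,
\begin{align*}
D(a)={}&Q_r(a)+\sum_k\Big[E\big(ue^{-i\psi_k};B_r(a_k)\big)-\pi\log\frac r\e-\gamma\Big]\\
&-2\Big\langle J(u)-\pi\sum_k\delta_{a_k},G_r\Big\rangle+O\big(\e n^2r^{-2}(1+E(u))\big).
\end{align*}
\end{lemma}

\begin{proof}
We have
\begin{align*}
e(u)&=e(|u|)+\tfrac12|q-j_\star|^2+q\cdot j_\star-\tfrac12|j_\star|^2&&\text{in }\Omega_r(a),\\
e(u)&=e(ue^{-i\psi_k})+j\cdot\nabla\psi_k-\tfrac12|u|^2|\nabla\psi_k|^2&&\text{in }B_r(a_k).
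\end{align*}
Replace $q\cdot j_\star$ by $j\cdot j_\star$ and $|u|^2$ by $1$, which produces the stated error. The last two terms of the two lines then integrate to $\int j\cdot\nabla^\perp G_r-\frac12\int|\nabla G_r|^2$. By \eqref{Gr} this equals $\int(j-j_\star)\cdot\nabla^\perp G_r+W(a)+\pi n\log\frac1r$. Now apply \eqref{parts}.
\end{proof}

Let $I(s)$ be the least energy, with parameter $\e=s$, of a map on $B_1$ that equals $x$ on $\p B_1$. By definition, $\gamma=\lim_{s\to0}(I(s)-\pi\log\frac1s)$. We need two facts about a single vortex.

\begin{proposition}[Jerrard-Spirn {\cite[Lemma 6.8 and Theorem 1.3]{JS1}}]\label{prop:core}
There is a universal constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] $|I(s)-\pi\log\frac1s-\gamma|\le Cs^2$ for small $s$.
\item[(ii)] If $r\ge2\e$, $u\in H^1(B_r)$ and $\ell:=\|J(u)-\pi\delta_0\|_{\Wdot(B_r)}\le r/4$, then
\[
E(u;B_r)\ge\pi\log\frac r\e+\gamma-C\frac\e r\sqrt{\log\frac r\e}-C\frac\ell r.
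\]
\end{enumerate}
\end{proposition}

Part (i) serves only to check that our initial data are well prepared. Part (ii) is used only for Theorem~\ref{thm:law}.

\section{Localization results}\label{sec:loc}

We quote the vortex ball construction of Jerrard \cite{Jer} and Sandier \cite{San}, together with the Jacobian estimate of Jerrard-Soner \cite{JSo2}, in the following form.

\begin{proposition}[{\cite[Theorems 4.1 and 6.1]{SS}}]\label{prop:balls}
There are universal constants $C,\e_0$ such that the following holds. Let $U\subset\R^2$ be bounded and open, let $\e<\e_0$, and let $u\in C^1(U;\C)$ satisfy $E:=E(u;U)\le\e^{-1/2}$. Put $U_\e=\{x\in U:\dist(x,\p U)>\e\}$.

For every $r\in(\e^{1/4},1)$ there are finitely many disjoint closed discs $B_i$, with radii summing to at most $r$, that cover $\{x\in U_\e:||u|-1|\ge\frac12\}$ and have the following properties. Let $d_i=\deg(u,\p B_i)$ if $B_i\subset U_\e$ and $d_i=0$ otherwise, and let $d=\sum|d_i|$. Then $d\le CE/L$ and, if $d\neq0$,
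\begin{equation}\label{balls}
E\Big(u;U\cap\bigcup B_i\Big)\ge\pi d\Big(\log\frac r{d\e}-C\Big).
\end{equation}
Moreover, for any points $x_i\in B_i$ and any Lipschitz $\phi$ vanishing on $\p U$,
\[
\Big|\int_U\phi J(u)-\pi\sum d_i\phi(x_i)\Big|\le Cr(1+E)\|\phi\|_{W^{1,\infty}}.
\]
\end{proposition}

When $d_i\ne0$ we take $x_i$ to be a zero of $u$. We shall mostly have $E\le L^2$ and $r=L^{-8}$, in which case
\begin{equation}\label{fine}
\begin{gathered}
\pi d(L-10\log L)\le E(u;U),\\
\Big|\int_U\phi J(u)-\pi\sum d_i\phi(x_i)\Big|\lesssim L^{-6}\|\phi\|_{W^{1,\infty}}.
\end{gathered}
\end{equation}

In the Neumann case put $\Omega'=\Omega$. In the Dirichlet case let $\Omega'$ be a fixed smooth neighborhood of $\Ob$, extend $\varphi_\star$, and set $u=e^{in\theta+i\varphi_\star}$ in $\Omega'\setminus\Omega$. This adds $O(n^2)$ to the energy and nothing to the Jacobian, and for $U=\Omega'$ and small $r$ it gives $\sum d_i=n$. In both cases, \eqref{fine} with $U=\Omega'$ yields $\|J(u)-\pi\sum d_i\delta_{x_i}\|_*\lesssim L^{-6}$.

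If $u$ is only in $H^1$, we use the discs of a $C^1$ map that agrees with $u$ outside $\Omega$ and is sufficiently close to $u$ in $H^1$. This affects only the constants.

\begin{lemma}\label{lem:liquid}
Let $n\to\infty$ with $n=o(L)$, and let $u=u_n\in H^1(\Omega)$ satisfy \eqref{dir} and $E(u)\le\pi nL+Mn^2$. Then the following hold for large $n$.
\begin{enumerate}
\item[(i)] $E(u)\ge\pi nL-Cn^2$, and $E(u;\Omega\setminus V_n)\lesssim n^2$ for a set $V_n$ of area at most $\pi n^{-2}$.
\item[(ii)] There are signed measures $\mu_n$ on $\Omega$ with total mass one, $\|\mu_n\|_\M\lesssim1$ and $\|\frac{J(u)}{\pi n}-\mu_n\|_*\lesssim L^{-6}$.
\item[(iii)] $\|\frac{e(u)}{\pi nL}-\mu_n\|_*\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $U=\Omega'$, $r=1/n$ and $V_n=\bigcup B_i$. We have $n\le d\lesssim L$, and the right side of \eqref{balls} is increasing in $d$ in this range. Hence $E(u;\Omega\cap V_n)\ge\pi n(L-2\log n-C)-Cn^2$, which proves (i).

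2. Take $U=\Omega'$, $r=L^{-8}$ and $\mu_n=\frac1n\sum d_i\delta_{x_i}$. Then (ii) follows from \eqref{fine}.

3. For bounded sequences of measures on $\Ob$, convergence in $\|\cdot\|_*$ is the same as weak convergence. Suppose that $e(u)/(\pi nL)\rightharpoonup\omega$ and $\mu_n\rightharpoonup\mu$ along a subsequence. Both limits have total mass one. Let $U\subset\Omega'$ be open and let $\phi\in C_c^\infty(U)$ with $|\phi|\le1$. By \eqref{fine} in $U$,
\[
\int\phi J(u)\le(1+o(1))\frac{E(u;U)}L+o(1).
\]
Dividing by $\pi n$ gives $|\mu|(U)\le\omega(\overline U)$. Thus $|\mu|\le\omega$, and equality of the masses forces $\mu=\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:law}}\label{sec:law}

\subsection{Initial estimates}
Write
\[
\rho=\rho_\star,\qquad\kappa=n/\rho,\qquad\Lambda=n^{3/2}/\rho^2,\qquad b=L^{1/25}.
\]
Then $1\lesssim\kappa\lesssim\kappa/\rho\le\Lambda$, and each of $\kappa^2$, $\Lambda$ and $n\log L$ is $o(b)$. By \eqref{grad} and \eqref{Gr}, for $t\le\tau_0$ we have
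\[
\dot a_k=2\nabla H_k(a_k)=O(\kappa),\qquad W(a)\lesssim\kappa^2.
\]
In particular, $E(u(t))\le E(u(0))\le\pi nL+b$.

Let $\tau_1\le\tau_{max}$ be the largest time up to which $\|J(u)-\pi\sum\delta_{a_k}\|_\Wdot\le L^{-1/4}$. This norm is continuous in $t$, because $u\in C_tH^1_x$. The next three lemmas concern a fixed time $t\le\tau_1$.

\begin{lemma}\label{lem:points}
There are points $\xi_1,\dots,\xi_n$ such that, with $\eta=\sum|\xi_k-a_k|$,
\begin{gather}
\pi\eta\le\Big\|J(u)-\pi\sum\delta_{a_k}\Big\|_\Wdot+CL^{-6},\qquad\Big\|J(u)-\pi\sum\delta_{\xi_k}\Big\|_*\lesssim L^{-6},\label{Jxi}\\
\Big\|\frac{e(u)}L-\pi\sum\delta_{\xi_k}\Big\|_*\lesssim\frac bL,\qquad E(u;\Omega_\rho(a))\lesssim b,\qquad E(u)\ge\pi nL-b.\label{exi}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{fine} in $\Omega'$. The energy bound gives $d\le n$. Testing with $\phi_k=(\rho-|x-a_k|)_+$ shows that each $B_\rho(a_k)$ contains a point $x_i$ with $d_i>0$; call it $\xi_k$. Since $d\le n$, these points have degree one and all other degrees vanish. This gives the second estimate in \eqref{Jxi}, and testing with $\sum\phi_k$ gives the first.

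Next apply \eqref{fine} in $U=B_s(\xi_k)$ with $s=L^{-2}$. Testing with $(s-|x-\xi_k|)_+$ and using \eqref{Jxi}, we find $d\ge1$ there. So $E(u;B_s(\xi_k))\ge\pi L-10\pi\log L$. Together with the upper bound on $E(u)$, this yields
\[
\sum_k\big|E(u;B_s(\xi_k))-\pi L\big|+E(u;\Omega_s(\xi))\lesssim b,
\]
and \eqref{exi} follows.
\end{proof}

\begin{lemma}\label{lem:coer}
We have $Q_\rho(a)\le D(a)+C_1\kappa\eta+L^{-3}$ for a constant $C_1$, and $Q_{L^{-2}}(\xi)\le D(\xi)+L^{-3}$.
\end{lemma}

\begin{proof}
Let $(\alpha,r)$ be $(a,\rho)$ or $(\xi,L^{-2})$, and apply Lemma~\ref{lem:split} at $\alpha$. In $B_r(\alpha_k)$, the difference
\[
J(ue^{-i\psi_k})-J(u)=\tfrac12\curl\big((1-|u|^2)\nabla\psi_k\big)
\]
is $O(\e^{1/2})$ in $\Wdot$. By \eqref{Jxi}, Proposition~\ref{prop:core}(ii) applies with $\ell\le\pi|\xi_k-\alpha_k|+CL^{-6}$. It bounds the $k$th bracket below by $-Cr^{-1}(|\xi_k-\alpha_k|+L^{-6})$. Since $|\nabla G_r|\lesssim n/r$, the Jacobian term is $O\big(\frac nr(\sum|\xi_k-\alpha_k|+L^{-6})\big)$. Both claims follow.
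\end{proof}

\subsection{The force on the vortices}

\begin{lemma}\label{lem:force}
Let $Y$ be a smooth vector field that vanishes in $\Omega_{2\rho}(a)$, equals a constant $Y_k$ in each $B_\rho(a_k)$, and satisfies $|\nabla^mY|\lesssim\rho^{-m}$ for $m=0,1,2$. If $u\in H^2$, then
\[
\Big|\int\nabla Y:T-\pi\sum_kY_k\cdot\dot a_k\Big|\lesssim\frac{Q_\rho(a)}\rho+\Lambda\big(\eta+L^{-6}+\|F\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
1. Put $Z=(\nabla Y+\nabla Y^t-(\dv Y)\,\id)j_\star$. It is supported in $n$ annuli of total area $O(n\rho^2)$. By \eqref{grad} and interior estimates for harmonic functions, $|Z|+\rho|\nabla Z|\lesssim\kappa/\rho$. Expanding $S(q)$ about $j_\star$ in \eqref{polar}, and using $\|q-j\|_{L^1}\lesssim\e E(u)$, we get
\[
\int\nabla Y:T=\int\nabla Y:S(j_\star)+\int Z\cdot(j-j_\star)+O\Big(\frac{Q_\rho(a)}\rho+L^{-6}\Big).
\]

2. The tensor $S(j_\star)=-S(\nabla G)$ is divergence free away from the $a_k$. On $\p B_s(a_k)$, with outer normal $\nu$, we have $\nabla G=\nu/s+\nabla H_k$, and so
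\[
S(\nabla G)\nu=\frac\nu{2s^2}+\frac{\nabla H_k}s+O(1)\qquad\text{as }s\to0.
\]
Integrating by parts in $\Omega_s(a)$ and letting $s\to0$ gives
\[
\int\nabla Y:S(j_\star)=2\pi\sum Y_k\cdot\nabla H_k(a_k)=\pi\sum Y_k\cdot\dot a_k.
\]

3. Let $\zeta=\frac1{2\pi}\int\Gamma(\cdot,y)\curl Z(y)\,dy$. Since $\int\curl Z=0$, we have $\p_\nu\zeta=0$ on $\p\Omega$ in the Dirichlet case. In the Neumann case $\zeta=0$ on $\p\Omega$. Hence $Z=\nabla^\perp\zeta+\nabla f$, where we may take $f=0$ on $\p\Omega$ in the first case and $\int f=0$ in the second. The decomposition is orthogonal, so $\|f\|_{L^2}\lesssim\|Z\|_{L^2}\lesssim\Lambda$.

The integral of $|x-\cdot|^{-1}$ over a set of area $O(n\rho^2)$ is $O(\sqrt n\rho)$. Thus \eqref{kernel} gives $|\nabla\zeta|\lesssim\kappa\rho^{-2}\sqrt n\rho=\Lambda$. In the Neumann case $(j-j_\star)\cdot\nu=0$ on $\p\Omega$, so in both cases \eqref{parts} and \eqref{div} yield
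\[
\int Z\cdot(j-j_\star)=-2\Big\langle J(u)-\pi\sum\delta_{a_k},\zeta\Big\rangle-\int f\,(iu,F).
\]
By \eqref{Jxi}, this is $O(\Lambda(\eta+L^{-6}+\|F\|_{L^2}))$.
\end{proof}

\subsection{The Gronwall argument}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
1. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $\chi_k=\chi((x-a_k(t))/\rho)$. Define
\[
p_k=\frac1{\pi L}\int\chi_k\,(x-a_k)\,e(u),\qquad\E=\frac{D(a)}\kappa+(C_1+1)\sum_k|p_k|+L^{-2/5}.
\]
These are absolutely continuous in $t$. For fixed unit vectors $y_k$, put $\phi=\sum\chi_k\,y_k\cdot(x-a_k)$. Testing \eqref{exi} with $\phi$, for all choices of the $y_k$, gives $\sum|p_k-(\xi_k-a_k)|\lesssim b/L$. By Lemma~\ref{lem:coer}, on $[0,\tau_1]$ we have
\begin{equation}\label{control}
\E\ge\frac{Q_\rho(a)}\kappa+\eta+\frac12L^{-2/5}.
\end{equation}
The hypotheses and \eqref{Jxi} give $\E(0)\lesssim L^{-1/3}$. By \eqref{control}, the error in Lemma~\ref{lem:force} is $O(R)$, where $R=\Lambda(\E+\|F\|_{L^2})$.

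2. We estimate $\dot p_k$. With $\phi$ as above, \eqref{energy} reads
\[
\pi\sum y_k\cdot\dot p_k=\int\p_t\phi\,\frac{e(u)}L+\int\nabla^2\phi:T-\int\phi|F|^2.
\]
Here $\p_t\phi=-y_k\cdot\dot a_k$ in $B_\rho(a_k)$, and $\|\p_t\phi\|_{W^{1,\infty}}\lesssim\Lambda$. By \eqref{exi}, the first integral is $-\pi\sum y_k\cdot\dot a_k+O(R)$. By Lemma~\ref{lem:force} with $Y=\nabla\phi$, the second is $\pi\sum y_k\cdot\dot a_k+O(R)$. Since the $y_k$ are arbitrary,
\[
\sum|\dot p_k|\lesssim R+\|F\|_{L^2}^2.
\]

3. We estimate $\frac d{dt}D(a)$. Let $X=\sum\chi_k\dot a_k$. From $|LF+X\cdot\nabla u|^2\ge0$ and \eqref{div},
\begin{align*}
\frac d{dt}D(a)&=\pi\sum|\dot a_k|^2-L\int|F|^2\\
&\le\pi\sum|\dot a_k|^2-2\int\nabla X:T+\frac1L\int|X\cdot\nabla u|^2.
\end{align*}
Lemma~\ref{lem:force} with $Y=X/\kappa$ gives $\int\nabla X:T=\pi\sum|\dot a_k|^2+O(\kappa R)$.

For the last term, write $|X\cdot\nabla u|^2=|X|^2e(u)+(X\otimes X):T$. By \eqref{exi},
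\[
\frac1L\int|X|^2e(u)=\pi\sum|\dot a_k|^2+O(\kappa R).
\]
The field $\widetilde X=\sum\chi_k\,(\dot a_k\cdot(x-a_k))\,\dot a_k$ satisfies $|\widetilde X|+|\nabla\widetilde X|\lesssim\kappa^2$, and $\nabla\widetilde X=X\otimes X$ outside $\Omega_\rho(a)$. So \eqref{div} and \eqref{exi} give
\[
\frac1L\Big|\int(X\otimes X):T\Big|\le\frac1L\Big|\int\widetilde X\cdot(F,\nabla u)\Big|+C\frac{\kappa^2b}L\lesssim\kappa R.
\]
The terms $\pi\sum|\dot a_k|^2$ cancel, and we are left with $\frac d{dt}D(a)\le C\kappa R$.

4. Steps 2 and 3, with $\|F\|_{L^2}\le L^{-2/5}+L^{2/5}\|F\|^2_{L^2}$, give
\[
\dot\E\le C\Lambda\E+C\Lambda L^{2/5}\|F\|_{L^2}^2.
\]
By \eqref{energy} with $\phi=1$ and \eqref{exi}, we have $\int_0^{\tau_1}\|F\|_{L^2}^2\le2b/L$. The last term therefore has integral $O(L^{-13/25})$. If $c$ is small, Gronwall's inequality gives
\[
\E\lesssim L^{-1/3}e^{C\Lambda t}\le L^{-3/10}\qquad\text{on }[0,\tau_1].
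\]
Now \eqref{control} and Lemma~\ref{lem:points} give \eqref{law1} on $[0,\tau_1]$. This improves the bound defining $\tau_1$, so $\tau_1=\tau_{max}$. Also $Q_\rho(a)\le\kappa\E\lesssim L^{-1/4}$.

5. By \eqref{grad}, $D(\xi)\le D(a)+C\kappa\eta\lesssim L^{-1/4}$. Let $s=L^{-2}$. We use Lemma~\ref{lem:coer} in $\Omega_s(\xi)$. In the discs $B_s(\xi_k)$ we use H\"older's inequality and $|j_\star(\xi)|\lesssim|x-\xi_k|^{-1}$. This gives
\[
\|q-j_\star(\xi)\|_{L^{4/3}}\lesssim L^{-1/8}+(ns^2)^{1/4}E(u)^{1/2}+n^{3/4}s^{1/2}\lesssim L^{-1/8}.
\]
Finally, use the first bound of \eqref{kernel} within distance $2|\xi_k-a_k|$ of $a_k$ and the second bound elsewhere. We obtain
\[
\|j_\star(\xi)-j_\star(a)\|_{L^{4/3}}\lesssim\sum|\xi_k-a_k|^{1/2}\le(n\eta)^{1/2}\lesssim L^{-1/8},
\]
which completes the proof of \eqref{law2}.
\end{proof}

\section{Hydrodynamic limit}\label{sec:hydro}

We are now in the Dirichlet case, with $n\to\infty$ and $n=o(L)$. The main step is a statement about a fixed time.

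\begin{proposition}\label{prop:stress}
Let $u_n\in H^2(\Omega)$ satisfy $|u_n|\le1$, \eqref{dir}, and
\[
E(u_n)\le\pi nL+Mn^2,\qquad\|F(u_n)\|_{L^2}^2\le K\frac{n^3}L,\qquad\frac{e(u_n)}{\pi nL}\rightharpoonup\omega\ \text{ on }\Ob.
\]
Let $h$ and $v$ be associated with $\omega$ as in \eqref{mf}. Then $\|v\|_{L^2(\Omega)}\le C$ with $C$ independent of $K$, and
\[
n^{-2}\dv T(u_n)\to-\tfrac14\dv S(v)\quad\text{in }\mathcal D'(\Omega).
\]
\end{proposition}

We say that $g_n\to g$ in $L^p$ \emph{off small squares} if there are measurable sets $A_n\subset\R$ with $|A_n|\to0$ and $\|g_n-g\|_{L^p(\Omega\setminus(A_n\times A_n))}\to0$. Finitely many such convergences can be combined by taking the union of the sets $A_n$. The first lemma explains the use of this notion.

\begin{lemma}\label{lem:cancel}
Let $T_n,T_\infty\in L^1(\Omega;\R^{2\times2})$. If $T_n\to T_\infty$ in $L^1$ off small squares and $\dv T_n$ is bounded in $L^1$, then $\dv T_n\to\dv T_\infty$ in $\mathcal D'(\Omega)$.
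\end{lemma}

\begin{proof}
Let $Y\in C_c^\infty(\Omega;\R^2)$, and put
\[
\beta_n(s)=s-\int_0^s\mathbf 1_{A_n},\qquad Y_n(x)=Y(\beta_n(x_1),\beta_n(x_2)).
\]
For large $n$, the field $Y_n$ is Lipschitz with compact support in $\Omega$. Moreover $Y_n\to Y$ uniformly, $\nabla Y_n\to\nabla Y$ boundedly and in measure, and $\nabla Y_n=0$ a.e.\ on $A_n\times A_n$. Hence
\[
\int Y\cdot\dv T_n=\int(Y-Y_n)\cdot\dv T_n-\int_{\Omega\setminus(A_n\times A_n)}\nabla Y_n:T_n
\]
tends to $-\int\nabla Y:T_\infty$.
\end{proof}

The second lemma produces the squares. We recall that
\begin{equation}\label{pot}
\|\N\sigma\|_{W^{1,4/3}}\lesssim\|\sigma\|_{(C^{0,1/2}(\Ob))'}\lesssim\|\sigma\|_\M^{1/2}\|\sigma\|_*^{1/2}.
\end{equation}
The first inequality is dual to the $W^{1,4}$ estimate for the Neumann problem and the embedding $W^{1,4}\subset C^{0,1/2}$. The second follows by mollifying the test function at the scale $\|\sigma\|_*/\|\sigma\|_\M$.

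\begin{lemma}\label{lem:squares}
\begin{enumerate}
\item[(i)] For $w\in W^{1,1}(\Omega)$ and $\delta>0$, there is $A\subset\R$ with $|A|\lesssim\|w\|_{W^{1,1}}/\delta$ such that $|w|<\delta$ a.e.\ in $\Omega\setminus(A\times A)$.
\item[(ii)] If the measures $\sigma_n$ on $\Ob$ have total mass zero and $\|\sigma_n\|_\M^3\|\sigma_n\|_*\to0$, then $\nabla\N\sigma_n\to0$ in $L^2$ off small squares.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Extend $w$ to a compactly supported function in $W^{1,1}(\R^2)$ with comparable norm. Let $A$ be the set of $s$ for which $\int|\p_2w(s,\cdot)|\ge\delta$ or $\int|\p_1w(\cdot,s)|\ge\delta$. Chebyshev's inequality bounds $|A|$, and integration along lines gives (i).

2. Let $w=\N\sigma$ with $\sigma=\sigma_n\neq0$. Testing the equation with $\max(-\delta,\min(w,\delta))$ gives
\[
\int_{\{|w|<\delta\}}|\nabla w|^2\le\delta\|\sigma\|_\M.
\]
This is immediate for smooth $\sigma$. In general, approximate $\sigma$ weakly by smooth densities of mass zero and no larger total variation, and use \eqref{pot} and Fatou's lemma. Choose $\delta=(\|w\|_{W^{1,1}}/\|\sigma\|_\M)^{1/2}$ and apply (i). Then both $|A|$ and the last integral are $O\big((\|w\|_{W^{1,1}}\|\sigma\|_\M)^{1/2}\big)$, which tends to zero by \eqref{pot}.
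\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stress}]
We write $u$ for $u_n$.

1. We claim that $j(u)/n\to\nabla^\perp h$ in $L^2$ off small squares. Decompose $j(u)=\nabla f_n+\nabla^\perp h_n$ with $f_n\in H_0^1$ and $\int h_n=0$. By \eqref{div},
\[
\|\nabla f_n\|_{L^2}\lesssim\|F\|_{L^2}=o(n).
\]
Also $h_n=\N\big(2J(u)-(n\p_\tau\theta+\p_\tau\varphi_\star)\,ds\big)$. With $\mu_n$ from Lemma~\ref{lem:liquid}, we get $h_n/n-h=\N\sigma_n'+\N\sigma_n''$, where
\[
\sigma_n'=2\pi(\mu_n-\omega)-\frac1n\p_\tau\varphi_\star\,ds,\qquad\sigma_n''=2\pi\Big(\frac{J(u)}{\pi n}-\mu_n\Big).
\]
Both measures have total mass zero. By that lemma and $|J(u)|\le e(u)$,
\[
\|\sigma_n'\|_\M\lesssim1,\qquad\|\sigma_n'\|_*\to0,\qquad\|\sigma_n''\|_\M\lesssim L,\qquad\|\sigma_n''\|_*\lesssim L^{-6}.
\]
Lemma~\ref{lem:squares}(ii) applies to each of them, and the claim follows.

2. In particular, $\mathbf 1_{\Omega\setminus V_n}\,j(u)/n\to\nabla^\perp h$ in measure. Lemma~\ref{lem:liquid}(i) and Fatou's lemma give $\|\nabla h\|_{L^2}\le C$, with $C$ independent of $K$.

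3. We turn to the modulus. Let $m=1-|u|^2$ and $\delta=L^{-2}$. Since $\|m^2\|_{W^{1,1}}\lesssim\e E(u)$, Lemma~\ref{lem:squares}(i) shows that $m<\delta$ off small squares. By the definition of $F$,
\[
-\tfrac12\Delta m+\e^{-2}|u|^2m=|\nabla u|^2+(u,F).
\]
Testing with $\min(m,\delta)\in H^1_0$ gives
\[
\int_{\{m<\delta\}}e(|u|)\lesssim\delta\big(E(u)+\|F\|_{L^2}\big)\to0.
\]

4. By Steps 1--3, $q(u)/n\to\nabla^\perp h$ in $L^2$ off small squares. So \eqref{polar} gives
\[
n^{-2}T(u)\to S(\nabla^\perp h)=-\tfrac14S(v)\quad\text{in $L^1$ off small squares.}
\]
By \eqref{div}, $\|\dv T(u)\|_{L^1}\le\|F\|_{L^2}\|\nabla u\|_{L^2}\lesssim\sqrt K\,n^2$. Lemma~\ref{lem:cancel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We write $t$ for $\bar t$. In this time variable, \eqref{energy} becomes
\begin{equation}\label{resc}
\frac d{dt}\int\phi\,\omega_n=\int\p_t\phi\,\omega_n-\frac1{\pi n^2}\int\big(\nabla\phi\cdot\dv T+\phi|F|^2\big).
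\end{equation}

1. The energy decreases, so Lemma~\ref{lem:liquid}(i) applies at every time. Put $\lambda_n(t)=(L/n^3)^{1/2}\|F(u_n)\|_{L^2}$. Taking $\phi=1$ in \eqref{resc}, and then using \eqref{div}, we find
\begin{equation}\label{diss}
\int_0^\infty\lambda_n^2\,dt\le C,\qquad n^{-2}\|\dv T\|_{L^1}\lesssim\lambda_n.
\end{equation}
Hence \eqref{resc} gives
\[
\|\omega_n(t)-\omega_n(s)\|_*\lesssim|t-s|^{1/2}+n/L.
\]
By the Arzel\`a-Ascoli argument, a subsequence converges in $\|\cdot\|_*$, locally uniformly in $t$, to a continuous family $\omega(t)$ of probability measures on $\Ob$.

2. By Fatou's lemma, $\liminf_n\lambda_n(t)<\infty$ for a.e.\ $t$. For such $t$, Proposition~\ref{prop:stress} along a further subsequence gives $\|v(t)\|_{L^2}\le C$. By \eqref{pot}, $v$ is continuous in time with values in $L^{4/3}$, so the bound holds for every $t\geq0$.

3. Let $\phi\in C_c^\infty([0,\infty)\times\Omega)$, and set
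\[
g_n(t)=\frac1{n^2}\int\nabla\phi\cdot\dv T(u_n)-\frac14\int\nabla^2\phi:S(v).
\]
These functions vanish outside a fixed bounded interval, and $|g_n|\lesssim1+\lambda_n$. Fix $K\ge1$. For a.e.\ $t$, Proposition~\ref{prop:stress}, applied to those $n$ with $\lambda_n(t)\le K$, shows that $g_n(t)\mathbf 1_{\{\lambda_n(t)\le K\}}\to0$. By dominated convergence and \eqref{diss},
\[
\limsup_n\int|g_n|\,dt\le\limsup_n\int_{\{\lambda_n>K\}}|g_n|\,dt\lesssim\frac1K.
\]
Thus $g_n\to0$ in $L^1$. Now integrate \eqref{resc} in time. The term containing $|F|^2$ is $O(n/L)$ by \eqref{diss}, and in the limit we obtain \eqref{weak}.
\end{proof}

It remains to construct the initial data.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. We choose the vortices by random sampling. Let $g(x,y)=\log(\operatorname{diam}\Omega/|x-y|)\ge0$. Since $\omega_0\in\dot H^{-1}$ has compact support, $I_0=\iint g\,d\omega_0\,d\omega_0$ is finite. Let $\omega_0^n$ be the convolution of $\omega_0$ with the uniform probability measure on $B_{1/n}$. Its density is at most $n^2/\pi$, and $\iint g\,d\omega_0^n\,d\omega_0^n\le I_0$ because $g$ is superharmonic in each variable.

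Draw $a_1,\dots,a_n$ independently with law $\omega_0^n$. Then:
\begin{itemize}
\item $\sum_{k\ne l}g(a_k,a_l)\le2I_0n^2$ with probability at least $\frac12$, by Markov's inequality;
\item some pair is closer than $n^{-3}$ with probability at most $n^{-2}$;
\item $\|\frac1n\sum\delta_{a_k}-\omega_0\|_*\to0$ in probability, since each test function gives variance $O(1/n)$ and the unit ball of $W^{1,\infty}$ is compact in $C(\Ob)$.
\end{itemize}
The points stay in a fixed compact subset of $\Omega$. By \eqref{W}, for large $n$ we can therefore choose configurations with
\[
W(a)\le Cn^2,\qquad\rho_a\ge\tfrac14n^{-3},\qquad\frac1n\sum\delta_{a_k}\rightharpoonup\omega_0.
\]

2. Let $r=\e^{1/3}$, and let $\Theta$ be a minimizer for $I(\e/r)$, so that $|\Theta|\le1$. Define
\[
u_n(0)=u_\star\ \text{ in }\Omega_r(a),\qquad u_n(0)=\Theta\Big(\frac{x-a_k}r\Big)e^{i\psi_k}\ \text{ in }B_r(a_k).
\]
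This map satisfies \eqref{dir}, and its energy is $O(nL)$ by \eqref{grad} and \eqref{Gr}. Its Jacobian is supported in the discs and has integral $\pi$ over each. Hence
\[
\Big\|J(u_n(0))-\pi\sum\delta_{a_k}\Big\|_*\lesssim rnL\le\e^{1/4}.
\]
In Lemma~\ref{lem:split} we have $Q_r(a)=0$, and each bracket is $O(\e^2/r^2)$ by Proposition~\ref{prop:core}(i). The Jacobian term is $O(n^4\cdot rnL)$, since $|\nabla G_r|\lesssim n^4$ in the discs. So $D(a)\le\e^{1/4}$.

It follows that \eqref{bound} holds, and Lemma~\ref{lem:liquid} gives $\omega_n(0)\rightharpoonup\omega_0$. Theorem~\ref{thm:gen} now gives the asserted convergence. Up to this point we have used only $n\to\infty$ and $n=o(L)$.

3. Finally, we check the remaining conditions of Theorem~\ref{thm:law} for $n=(\log\log L)^{1/4}$. With the upper sign, \eqref{W} gives $W(\alpha)\ge\pi\log(1/\rho_\alpha)-Cn^2$ for every configuration $\alpha$. As $W$ decreases along \eqref{ode},
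\[
\rho_{a(t)}\ge e^{-Cn^2}>\rho_\star:=(\log L)^{-1/6}\ge L^{-1/100}\qquad\text{for all }t\ge0.
\]
Thus all the hypotheses hold, $\tau_0=\infty$, and $\tau_{max}=c\,n^{-3/2}(\log L)^{2/3}\ge(\log L)^{1/7}$.
\end{proof}

\end{document}
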